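\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal C}
\newcommand{\MD}{\textnormal{\textsc{Metric Dimension}}}
\newcommand{\WMD}{\textnormal{\textsc{Weighted Metric Dimension}}}

\title{Dichotomies for Metric Dimension by Excluded Ladders and Excluded Spiders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MD{} asks for a smallest set of vertices whose distances identify every vertex of a graph.
For every minor-closed class $\cC$, we determine its complexity on the sparse graphs that are quasi-isometric to members of $\cC$.
For bounded degree, the problem is polynomial if $\cC$ excludes a subdivided ladder, and NP-complete otherwise.
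For bounded treewidth, the same holds with subdivided stars in place of ladders.
For the vertex-weighted problem we obtain a dichotomy without quasi-isometries: it is polynomial on an immersion-closed class if the class excludes a subdivided ladder, and NP-complete otherwise.
One algorithm gives all three positive results.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph.
A vertex $s$ \emph{distinguishes} $u$ and $v$ if $\dist(s,u)\ne\dist(s,v)$.
A set is \emph{resolving} if every two vertices are distinguished by one of its members, which are called \emph{landmarks}~\cite{Slater,HM}.
\MD{} asks whether $G$ has a resolving set of at most a given size.
In \WMD{}~\cite{ELW}, the vertices carry nonnegative integer weights, and the total weight is bounded instead.

\MD{} is NP-complete, even on interval graphs of diameter two~\cite{FMNPV}.
It is polynomial on outerplanar graphs~\cite{DPSL} and on trees with a fixed number of extra edges~\cite{ELW}.
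Small treewidth is not enough.
Bonnet and Purohit~\cite{BP} proved W[1]-hardness for this parameter, Li and Pilipczuk~\cite{LP} proved NP-hardness at treewidth $24$, and Benoit~\cite{Benoit} proved it at treewidth two.

This has turned attention to graphs that are sparse and also have a simple large-scale shape.
Belmonte, Fomin, Golovach, and Ramanujan~\cite{BFGR} gave an FPT algorithm for tree-length plus maximum degree.
Bonnet and Purohit, and Bousquet, Deschamps, and Parreau~\cite{BDP}, asked about replacing the degree bound by a bound on the bag size.
Chakraborty, Ordyniak, and Siebertz~\cite{COS} showed that this fails: the problem is NP-complete at bag-connected treewidth three.
They also showed that it is FPT by bag-connected pathwidth.

Bounded tree-length means being quasi-isometric to a tree~\cite{BS}, and graphs of bounded bag-connected pathwidth are quasi-isometric to paths.
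So tree-like graphs are easy at bounded degree and hard at bounded treewidth, while path-like graphs are easy at bounded treewidth.
We determine which shapes are easy in each of the two settings, among all minor-closed classes.
A \emph{subdivided ladder} is a subdivision of a $2\times k$ grid, and a \emph{spider} is a subdivision of a star.

\begin{theorem}\label{thm:degree}
Let $\cC$ be a minor-closed class.
Let $\cC_c$ consist of the connected graphs of maximum degree at most $c$ that are $c$-quasi-isometric to a graph in $\cC$.
\begin{itemize}
\item[(i)] If some subdivided ladder is not in $\cC$, then \WMD{} is polynomial on $\cC_c$ for every $c$.
\item[(ii)] Otherwise \MD{} is NP-complete on $\cC_c$ for some $c$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:treewidth}
Let $\cC$ be a minor-closed class.
Let $\cC'_c$ consist of the connected graphs of treewidth at most $c$ that are $c$-quasi-isometric to a graph in $\cC$.
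\begin{itemize}
\item[(i)] If some spider is not in $\cC$, then \WMD{} is polynomial on $\cC'_c$ for every $c$.
\item[(ii)] Otherwise \MD{} is NP-complete on $\cC'_c$ for some $c$.
\end{itemize}
\end{theorem}

Part (ii) of Theorem~\ref{thm:treewidth} is the construction of~\cite{COS}; part (i) shows that no other shape is hard.
The algorithms of~\cite{BFGR} and~\cite{COS} concern forests in Theorem~\ref{thm:degree} and linear forests in Theorem~\ref{thm:treewidth}, respectively.
Further tractable cases include the graphs of bounded degree that are quasi-isometric to outerplanar graphs.
The input is only the graph, and no quasi-isometry has to be supplied.

With weights, the ladder is the boundary in an exact sense as well.

\begin{theorem}\label{thm:exact}
Let $\cC$ be a class closed under immersion, or a class of bounded degree closed under topological minors.
Then \WMD{} is polynomial on the connected graphs in $\cC$ if some subdivided ladder is not in $\cC$, and NP-complete otherwise.
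\end{theorem}

The three positive statements follow from Theorem~\ref{thm:tame}, which treats graphs of bounded treewidth without two metric obstructions.
Its algorithm records all pairs that a partial solution leaves undistinguished.
The main work is to show that these records form a set system of bounded VC-dimension, so that only polynomially many occur.

The exponent of the running time depends on the class, so we do not recover the FPT bounds above.
The hardness in Theorem~\ref{thm:exact} uses the weights.
We do not classify minor-closed classes of unbounded degree themselves.

\section{Preliminaries}

All graphs are finite and simple.
We write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and we call $A$ \emph{connected} if $G[A]$ is.
A set $S$ \emph{resolves} $A$ if it distinguishes every two vertices of $A$.
For a nonempty set $Z$, put
\[
 \dist^Z(s,u)=\min_{z\in Z}\bigl(\dist(s,z)+\dist(z,u)\bigr).
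\]
This is at least $\dist(s,u)$, with equality exactly when some shortest $s$--$u$ path meets $Z$.

A \emph{ladder} consists of two paths of equal length, its \emph{rails}, and the \emph{rungs} joining corresponding vertices.
Let $L_k$ be the ladder with $k$ rungs, each replaced by a path of length $k$.
Let $S_k$ be the spider with $k$ legs of length $k$.
Every subdivided ladder is a topological minor of some $L_k$, and every spider is a minor of some $S_k$.
A graph is \emph{immersed} in $G$ if its vertices can be mapped to distinct vertices of $G$, and its edges to pairwise edge-disjoint paths between the images.
Every topological minor is immersed.

A map $\varphi\colon V(G)\to V(H)$ is a \emph{$c$-quasi-isometry} if every vertex of $H$ is within distance $c$ of the image and
\[
 \dist_G(u,v)/c-c\le\dist_H(\varphi(u),\varphi(v))\le c\dist_G(u,v)+c
\]
for all $u,v$.
Contracting disjoint connected sets of bounded diameter is a quasi-isometry with bounded constant.

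Besides the theorems of Menger and of Erd\H{o}s and Szekeres, we use three classical facts.
\begin{itemize}
\item Graphs excluding a fixed planar minor have bounded treewidth~\cite{RS}. Since $L_k$ is planar and subcubic, so do graphs containing no subdivision of $L_k$.
\item The sunflower lemma~\cite{ER}: every sufficiently long sequence of sets of bounded size has a subsequence of prescribed length in which all pairwise intersections are equal.
\item The Sauer--Shelah lemma~\cite{Sauer}: a family of subsets of an $N$-element set that shatters no set of size greater than $d$ has at most $(N+1)^d$ members.
\end{itemize}

Twin leaves are the usual way to prescribe landmarks.

\begin{lemma}\label{lem:forcing}
Let $G_0$ be connected and let $F\subseteq V(G_0)$ with $|F|\ge2$.
Obtain $G$ by attaching to each $f\in F$ a path of length two whose far end carries two leaves.
Then $G$ has a resolving set of size at most $|F|+k$ if and only if $S\cup F$ resolves $G_0$ for some $S\subseteq V(G_0)$ with $|S|\le k$.
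\end{lemma}

\begin{proof}
A resolving set of $G$ contains one of the two new leaves at each $f$.
A vertex of the tree attached at $f$ distinguishes the same pairs of $G_0$ as $f$ does.
This gives one direction.
Conversely, add one leaf from each tree to $S$.
The chosen leaf is closer to the new vertices of its tree than to any other vertex.
It distinguishes them from each other, except for the two at distance two from it, and these are distinguished by any other chosen leaf.
\end{proof}

\section{The wire construction}\label{sec:wires}

In this section we prove Theorem~\ref{thm:degree}(ii).
We start from the tails and markers of~\cite{COS}, where many ladders hang from a single edge.
To bound the degree, we spread the tails along a spine.
A landmark beside one tail would then separate the earlier tails from the later ones.
We therefore place all landmarks before the first tail and join them to their tails by long wires.

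Let $\psi$ be a CNF formula with three literals per clause.
Call its variables and clauses \emph{items}, number them $1,\dots,M$, and put $N=2M+2$.
Give the occurrences of literals distinct \emph{levels} $N+3,\dots,L$.
For $x\in\{p,q\}$, let $\bar x$ be the other letter.
The graph $G_0$ has a \emph{spine}, which is a ladder with rails $p_0\dots p_N$ and $q_0\dots q_N$.
For item number $a$, put $b=N+1-a$ and $D=b-a+2$, and add the following.

\begin{itemize}
\item \emph{Tails.} A variable has two tails, one for each of its literals. A clause has three, one for each occurrence in it. A tail $T$ is a ladder with rails $p^T_{b+1}\dots p^T_L$ and $q^T_{b+1}\dots q^T_L$, attached by the edges $p_bp^T_{b+1}$ and $q_bq^T_{b+1}$.
\item \emph{Markers.} For an occurrence of a literal with level $h$, the tail of the occurrence and the tail of the literal each get a marker at level $h$. In a tail $T$, this is a new vertex adjacent to $p^T_{h-1}$ and $q^T_{h-1}$.
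\item \emph{Wires.} For each tail $T$ and each $x\in\{p,q\}$, a new path of length $D+1$ joins $x_a$ to $\bar x^T_{b+1}$. Its first three vertices are $x_a,f^x_T,e^x_T$.
\item \emph{Selectors.} A variable has a selector on side $p$, and a clause has one on each side. The selector on side $x$ consists of two vertices $w_0,w_1$ adjacent to $x_a$ and, for each tail $T$ of the item and each $i\in\{0,1\}$, a vertex $c^x_{T,i}$ adjacent to $w_i$ and $e^x_T$.
\end{itemize}

Let $F$ consist of $p_0$, $q_0$, $p_{M+1}$, and all vertices $f^x_T$.
The \emph{core} consists of the spine, the tails, and the markers.

\begin{lemma}\label{lem:savings}
The core is an isometric subgraph of $G_0$.
Let $s$ be a vertex $f^x_T$ or a selector vertex on side $x$ of item $a$, and let $z$ be in the core.
Then $\dist(s,z)=\dist(s,x_a)+\dist(x_a,z)-\sigma$, where $\sigma=0$ except in the following cases.
\begin{itemize}
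\item If $z$ is on the $\bar x$-rail of $T$, then $\sigma=1$ for $s=f^x_T$ and $\sigma=2$ for $s=c^x_{T,i}$.
\item If $z$ is a marker of $T$, then $\sigma=1$ for $s=c^x_{T,i}$.
\end{itemize}
\end{lemma}

\begin{proof}
The wires and the selector on side $x$ of item $a$ meet the core only in $x_a$ and in the wire ends $y_T=\bar x^T_{b+1}$.
In the core, $x_a$ has distance $D$ from each $y_T$, and two wire ends have distance two.
All connections outside the core are longer, so the core is isometric.

A path from $s$ first meets the core in $x_a$ or in some $y_T$.
Compare the shortest way to reach $y_T$ from outside the core with $\dist(s,x_a)+D$.
It is shorter by one for $s=f^x_T$, shorter by two for $s=c^x_{T,i}$, and not shorter in any other case.
On the other hand, the detour $D+\dist(y_T,z)-\dist(x_a,z)$ is zero on the $\bar x$-rail of $T$, one on the markers of $T$, and at least two elsewhere in the core.
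Subtracting the detour from the saving gives the lemma.
\end{proof}

Say that a set $S$ \emph{watches} a tail $T$ if it contains some $c^x_{T,i}$.

\begin{lemma}\label{lem:pairs}
Let $S$ consist of one vertex from each selector.
The two markers at a level are distinguished by $S\cup F$ if and only if $S$ watches one of their tails.
If all members of $S$ have the form $c^x_{T,0}$, then $S\cup F$ distinguishes all other pairs.
\end{lemma}

\begin{proof}
For $j\le M+1$, every marker at level $h$ has distance $h-j$ from $p_j$ and from $q_j$.
The first statement thus follows from Lemma~\ref{lem:savings}.
For the second, we consider the three kinds of vertices in turn.

\emph{Two core vertices.}
The distances from $(p_0,q_0)$ are $(h,h+1)$ for $p_h$ and $p_h^T$, they are $(h+1,h)$ for $q_h$ and $q_h^T$, and they are $(h,h)$ for a marker at level $h$.
Apart from marker pairs, it remains to distinguish $\bar x^T_h$ from $\bar x_h$ and from $\bar x^{T'}_h$.
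By Lemma~\ref{lem:savings}, $f^x_T$ does so.

\emph{A wire vertex.}
Let $f=f^x_T$.
The vertices $z$ with $\dist(x_0,z)=\dist(x_0,f)+\dist(f,z)$ are exactly the internal vertices of the wire of $f$.
Indeed, each of these has this property, and none of their other neighbors has it.
They lie at distinct distances from $f$, so $\{x_0,f\}$ distinguishes each of them from every other vertex.

\emph{A selector vertex.}
Only $c^x_{T,0}$ and $c^x_{T,1}$ have distance $2$ from $f^x_T$ and $a+2$ from $x_0$.
The vertices with distances $2$ and $a+1$ are $w_0$, $w_1$, $x_{a+1}$, $\bar x_a$, and members of $F$.
The landmark $p_{M+1}$ distinguishes $x_{a+1}$ from each $w_i$, and $\bar x_0$ distinguishes $\bar x_a$ from each $w_i$.
Finally, the member of $S$ in the selector is closer to $w_0$ than to $w_1$, and closer to $c^x_{T',0}$ than to $c^x_{T',1}$ for every tail $T'$ of the item.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(ii)]
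Let $k$ be the number of selectors, and let $G$ be obtained from $G_0$ and $F$ as in Lemma~\ref{lem:forcing}.
We show that $\psi$ is satisfiable if and only if $S\cup F$ resolves $G_0$ for some $S$ with $|S|\le k$.

Suppose that such a set $S$ exists.
Exchanging the indices $0$ and $1$ in one selector is an automorphism of $G_0$ that fixes every other vertex.
Hence $S$ meets each selector, and so consists of one vertex from each.
It watches at most one tail of each variable.
Choose an assignment in which all literals with watched tails are true.
In each clause, some occurrence has an unwatched tail.
By Lemma~\ref{lem:pairs}, the tail of its literal is watched, so the clause is satisfied.

Conversely, take a satisfying assignment.
In each variable, watch the tail of the true literal.
In each clause, fix one true occurrence and use the two selectors to watch the other two tails.
Do this with vertices of index $0$ and apply Lemma~\ref{lem:pairs}.

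The graph $G$ has polynomial size and maximum degree at most eight.
Now contract the following connected sets of bounded diameter.
Each rung of the spine is contracted together with the forcing trees, the vertices $f^x_T,e^x_T$, the selectors, and the first rungs of the tails attached there.
Each further rung of a tail is contracted together with its marker, if it has one.
The result is a path $0,\dots,N$ with parallel ears from $a$ to $N+1-a$ and pendant paths at $N+1-a$, for $a=1,\dots,M$.
This is a minor of a subdivided ladder: parallel ears arise by contracting rail edges, and pendant paths by deleting an edge of a rung.
It therefore belongs to $\cC$, and $G\in\cC_c$ for an absolute constant $c$.
Membership in NP is clear.
\end{proof}

\section{The reduction with weights}

With weights, we can work on subdivided ladders themselves.
Nested levels in which special vertices collide across levels also underlie the construction of Benoit~\cite{Benoit}.
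In ours, each level is a single path.

Let $N=2M+2$ and take the path $P$ with vertices $1,\dots,N$.
For $j=1,\dots,M$, join $j$ to $b_j=N+1-j$ by a new path, \emph{ear $j$}, of odd length $\ell_j\ge N+3$.
This is a subdivided ladder, and $P$ is a shortest path in it.
Let $c_j$ be the vertex of ear $j$ at distance $y_j=(\ell_j-b_j+j)/2+1$ from $j$.
Note that $y_j\ge3$.

\begin{lemma}\label{lem:ears}
Let $\{1,M\}\subseteq J\subseteq\{1,\dots,M\}$, and call the ears outside $J$ free.
The set $\{1\}\cup\{c_j:j\in J\}$ is resolving if and only if no two free ears are consecutive and no two have the same length.
\end{lemma}

\begin{proof}
Define the \emph{height} $\mu(u)=\dist(1,u)+1$, so that $\mu(x)=x$ on $P$.
Define the \emph{loss} of $u$ at $j$ by
\[
 \lambda_j(u)=\dist(c_j,u)-(y_j-j)-\mu(u).
\]
Two vertices are undistinguished exactly when they have the same height and the same loss at every $j\in J$.

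Let $u$ be the internal vertex of ear $k$ that is $y$ steps along the ear from $k$.
Put $\alpha=k+y$ and $\beta=b_k+\ell_k-y$.
Then $\mu(u)=\min(\alpha,\beta)$, and the \emph{skew} $\eta(u)=\beta-\alpha$ is even.
A path from $c_j$ leaves its ear at $j$ after $y_j$ steps, or at $b_j$ after $y_j+b_j-j-2$ steps.
For $x\in P$ and $j\ne k$, this gives
\[
 \lambda_j(x)=\begin{cases}2(j-x)&x\le j,\\ 0&j\le x<b_j,\\ -2&x\ge b_j,\end{cases}
 \qquad
 \lambda_j(u)=\begin{cases}0&j<k,\\ -2&j>k,\ \eta(u)\le0,\\ \min\bigl(2(j-k),\eta(u)-2\bigr)&j>k,\ \eta(u)\ge2.\end{cases}
\]

If the ears $k-1$ and $k$ are free, then the vertex $b_k+1$ of $P$ and the neighbor of $b_k$ in ear $k$ have equal heights and losses.
The vertex of skew two in a free ear $k$ has all losses zero and height $(N+\ell_k-1)/2$.
So two free ears of the same length also give an undistinguished pair.

Now assume both conditions.
First let $u$ be internal to ear $j\in J$.
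Then $\dist(c_j,u)=|y-y_j|$.
Hence $\lambda_j(u)\le-4$, unless $u$ is adjacent to $j$, in which case $\lambda_j(u)=-2$ and $\mu(u)<b_j$.
All vertices that are not internal to this ear have $\lambda_j\ge-2$, with equality only at height at least $b_j$.
Two internal vertices of equal height are symmetric about the vertex of skew zero, which is not $c_j$.
Thus $u$ is distinguished from every other vertex.

Vertices of $P$ have distinct heights.
So any remaining undistinguished pair consists of an internal vertex $u$ of a free ear $k$ and a vertex $v$ of the same height, on $P$ or in a free ear $k'\ge k$.
We have $k-1,k+1\in J$.
\begin{itemize}
\item Let $v\in P$. If $\eta(u)\le0$, then $v\ge b_{k-1}$, so $\lambda_{k-1}(v)=-2$ and $\lambda_{k-1}(u)=0$. Otherwise $\alpha=v\le N$, so $\eta(u)\ge4$ and $\lambda_{k+1}(u)=2$, while $v\ge k+1$ gives $\lambda_{k+1}(v)\le0$.
\item Let $k'=k$. Then $u$ and $v$ have opposite nonzero skews, so their losses at $k+1$ differ.
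\item Let $k'>k$. Then $\lambda_{k+1}(v)=0$, which forces $\eta(u)=2$. So $\lambda_{k'+1}(u)=0$, which forces $\eta(v)=2$. Equal heights now give $\ell_k=\ell_{k'}$.
\end{itemize}
Each case is a contradiction.
\end{proof}

\begin{theorem}\label{thm:ladders}
\WMD{} is NP-complete on subdivided ladders.
\end{theorem}

\begin{proof}
We reduce from \textsc{Vertex Cover}~\cite{GJ}, on a graph $H$ without isolated vertices.
A vertex of degree $d$ gets a block of $2d-1$ consecutive ears, and the odd positions of the block are assigned to its incident edges.
One separating ear is placed between consecutive blocks and at both ends.
The two ears of an edge get the same length, and all other lengths are distinct.
The vertex $1$ and the vertices $c_j$ of separating ears have weight $0$.
The other $c_j$ have weight $1$, and all remaining vertices have weight $M+1$.

An optimum solution uses no vertex of weight $M+1$, and we may assume that it contains all vertices of weight $0$.
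By Lemma~\ref{lem:ears}, it must select one of every two consecutive ears and one of the two ears of each edge, and this suffices.
A block needs at least $d-1$ selected ears, and only the even positions achieve this number.
The $d$ odd positions cover all edges of the vertex.
Hence the optimum is $\sum_v(\deg v-1)$ plus the vertex cover number of $H$.
\end{proof}

\section{Tame graphs}

We now turn to the algorithm.
Fix an integer $t\ge1$.
A \emph{$t$-fat ladder} consists of two shortest paths $P,Q$ with $\dist(P,Q)>t$, together with $t$ paths from $P$ to $Q$ that are pairwise at distance greater than $t$.
This is a variant of the fat minors of Georgakopoulos and Papasoglu~\cite{GP}.
A \emph{heavy tail} of a set $Z$ is a connected set, disjoint from $Z$, that sends at least three edges to $Z$ and contains a vertex at distance greater than $t$ from $Z$.
A connected graph is \emph{$t$-tame} if
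\begin{itemize}
\item its treewidth is at most $t$,
\item it has no $t$-fat ladder, and
\item no set of at most three vertices has $t$ pairwise disjoint heavy tails.
\end{itemize}
Each condition is preserved when $t$ increases.
A heavy tail of $Z$ is a heavy tail of a subset of size at most three.
So in a $t$-tame graph, every nonempty set $Z$ has fewer than $t|Z|^3$ disjoint heavy tails.

\begin{theorem}\label{thm:tame}
A minimum-weight resolving set of a $t$-tame graph with $n$ vertices can be found in time $n^{f(t)}$, where $f$ is computable.
\end{theorem}

In the rest of this section, $G=(V,E)$ is $t$-tame.
\emph{Bounded} and \emph{large} refer to computable functions of $t$ and of the parameters in the statement at hand.

\subsection{Corridors}

A \emph{hierarchy} is a rooted binary tree of nonempty vertex sets with the following properties.
The root is $V$, the leaves are singletons, and every other set $A$, including the root, is the disjoint union of its two children and satisfies $|N(A)|\le t+1$.

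A hierarchy is obtained from a rooted tree decomposition of width $t$, which can be computed by Bodlaender's algorithm~\cite{Bodlaender}.
Assign each vertex to its topmost bag, and let $V_x$ be the set assigned within the subtree of a node $x$.
Build $V_x$ by adding, one at a time, first the nonempty sets $V_y$ of its children and then the vertices assigned to $x$.
Each partial union has its neighborhood in the bag of $x$.

A \emph{corridor} of length $m$ is a partition $K_0,K_1,\dots,K_m$ of $V$ with the following properties.
The sets $K_1,\dots,K_m$ are its \emph{rooms}.
\begin{itemize}
\item[(C1)] The ends of every edge lie in the same set or in cyclically consecutive sets.
\item[(C2)] For $1\le j<m$, at most $t+1$ vertices of $K_j$ have a neighbor in $K_{j+1}$.
\item[(C3)] For $1<j<m$, the room $K_j$ lies in one component of $G[K_{j-1}\cup K_j\cup K_{j+1}]$.
\end{itemize}
A \emph{door} consists of $t(t+3)$ consecutive rooms.

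\begin{lemma}\label{lem:door}
Two shortest paths that both meet every room of a door are at distance at most $t$.
\end{lemma}

\begin{proof}
Number the rooms of the door from one.
For $0\le i<t$, (C3) gives a path joining the two shortest paths within room $i(t+3)+2$ and its two neighbors.
By (C1), these $t$ paths are pairwise at distance greater than $t$.
The lemma follows since $G$ has no $t$-fat ladder.
\end{proof}

The next lemma describes how a large set can lie in a tame graph.
Passing to a stretch with a constant connectivity pattern, as in its proof, is a standard device of graph minor theory.

\begin{lemma}\label{lem:structure}
Let $1\le|X|\le k$, and let $U\subseteq V$ be large in terms of $k$ and $m$.
There is a set $Z\supseteq X$ with $|Z|\le k+t+1$ such that one of the following holds.
\begin{itemize}
\item[(a)] Some ball of radius $t$ contains $m$ vertices of $U$.
\item[(b)] There are $m$ components of $G-Z$ that each meet $U$ and send at most two edges to $Z$.
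\item[(c)] There is a corridor of length $m$ whose rooms all meet $U$ and lie in one component of $G-X$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $U\cap X=\varnothing$ and that (a) fails.

\emph{Levels.}
Descend a hierarchy, always moving to a child with at least half of the current vertices of $U$.
This gives non-singleton sets $A_1\supset A_2\supset\cdots$, at least $\log_2|U|$ of them, such that each contains a vertex of $U$ that lies in no later one.
By the sunflower lemma, we may pass to a long subsequence in which any two sets $N(A_i)$ intersect in the same set $Z_0$.
Put $Z=Z_0\cup X$.
The \emph{level} of a vertex of $G-Z$ is the number of sets $A_i$ that contain it.
As $Z_0$ is disjoint from $A_1$, every positive level meets $U$.

Let $vw$ be an edge of $G-Z$ whose ends have levels $i<j$.
Then $v$ belongs to $N(A_{i+1}),\dots,N(A_j)$, and $v\notin Z_0$ gives $j=i+1$.
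Thus edges change the level by at most one, and at most $t+1$ vertices of each level have a neighbor in the next.

\emph{Blocks.}
For an interval $I$ of at least two levels, let $G_I$ be the subgraph induced by these levels.
A component of $G_I$ is \emph{crossing} if it meets the first and the last level of $I$.
The number $\kappa(I)$ of crossing components is at most $t+1$.
If $J\subseteq I$, then each crossing component of $G_I$ contains one of $G_J$, so $\kappa(J)\ge\kappa(I)$.

Let $r$ be large.
Cut the positive levels into $r$ intervals of nearly equal length, called \emph{blocks}.
If some block has a larger value of $\kappa$ than the whole, repeat the step inside it.
This happens at most $t+1$ times.
We obtain an interval $I$ with $r$ long blocks, each having the value $\kappa(I)$.
By monotonicity, every union $J$ of consecutive blocks has this value too.
So each crossing component of $G_I$ contains exactly one crossing component of $G_J$, and the other components of $G_I$ contain none.

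Since (a) fails, fewer than $m|Z|$ vertices of $U$ are within distance $t$ of $Z$.
Hence we can choose in each block $j$ a vertex $u_j\in U$ at distance greater than $t$ from $Z$.

\emph{Non-crossing components.}
Suppose that $1<j<r$ and that the component of $u_j$ in $G_I$ is not crossing.
It crosses neither of the blocks $j-1$ and $j+1$.
So it lies within the blocks $j-1,j,j+1$ and is a component of $G-Z$.
If this happens for $3(m+t|Z|^3)$ indices, we get $m+t|Z|^3$ distinct components.
Fewer than $t|Z|^3$ of them are heavy tails, and (b) holds.

\emph{Crossing components.}
Otherwise one crossing component $K$ contains many of the $u_j$.
Merge consecutive blocks into groups that each contain one of these vertices, and let $K_1,K_2,\dots$ be the intersections of $K$ with the groups.

This sequence satisfies (C2).
To check (C3), take $v\in K_j$ and follow a path in $K$ from $v$ to the first level of $I$.
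Before leaving the groups $j-1,j,j+1$, it crosses group $j-1$ or group $j+1$.
It therefore meets the unique crossing component of that group inside $K$.
These two components are joined by any path of $K$ that crosses all three groups, and (C3) follows.

If $m$ consecutive sets $K_j$ have no neighbor in $Z$, they are the rooms of a corridor as in (c).
Otherwise consider any $3m+2$ consecutive sets.
The middle $3m$ send at least three edges to $Z$.
By (C3), and since consecutive sets are joined by an edge, they lie in a connected subset of the union of all $3m+2$.
This subset contains some $u_j$, so it is a heavy tail of $Z$.
For large $r$, we obtain $t|Z|^3$ disjoint heavy tails, which is impossible.
\end{proof}

\subsection{Distances through a small set}

\begin{lemma}\label{lem:three}
Let $p,q,r\in V$, and let $U\subseteq V$ be large.
There are two of the three vertices, say $p$ and $q$, for which $u\mapsto\dist(p,u)-\dist(q,u)$ is not injective on $U$.
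\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:structure} with $X=\{p,q,r\}$ and large $m$.
In case (a), each of the three differences takes at most $4t+1$ values on the ball.

In case (b), each of the components has at most two neighbors in $Z$.
So for a vertex $u$ in it, two of $p,q,r$ have shortest paths to $u$ through the same $z\in Z$.
The corresponding difference has the same value at $u$ as at $z$.
There are only $3|Z|$ choices for the pair and $z$, so two vertices of $U$ make the same choice.

In case (c), consider vertices of $U$ between the first and the last door.
A shortest path from $p$, $q$, or $r$ to such a vertex meets every room of one of these two doors.
We may assume that, for $2t+2$ vertices $u\in U$, the shortest paths from both $p$ and $q$ use the same fixed door.
For any two of them, $u$ and $u'$, the paths from $p$ to $u$ and from $q$ to $u'$ are at distance at most $t$ by Lemma~\ref{lem:door}.
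Exchanging their final parts gives
\[
 \dist(p,u')+\dist(q,u)\le\dist(p,u)+\dist(q,u')+2t.
\]
So the difference takes at most $2t+1$ values on these $2t+2$ vertices.
\end{proof}

A \emph{diagonal} is a sequence of triples $(s_i,u_i,v_i)$ such that $s_j$ distinguishes $u_i$ and $v_i$ if and only if $i=j$.
A \emph{$Z$-diagonal} is defined in the same way, with $\dist^Z$ in place of $\dist$.
The second part of the next lemma plays the role of the extreme landmarks in the outerplanar algorithm of D\'iaz et al.~\cite{DPSL}.

\begin{lemma}\label{lem:diagonal}
There is a bounded number $\rho(k)$ such that the following holds whenever $1\le|Z|\le k$.
Every $Z$-diagonal has length at most $\rho(k)$.
Every set $S$ has a subset $T$ with $|T|\le\rho(k)$ such that, for all $u$ and $v$, if $\dist^Z(s,u)=\dist^Z(s,v)$ for all $s\in T$, then this holds for all $s\in S$.
\end{lemma}

We call $T$ a \emph{$Z$-representative} of $S$.

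\begin{proof}
Take a long $Z$-diagonal.
Pass to a long subsequence on which each difference $\dist(s_j,z)-\dist(s_j,z')$, for $z,z'\in Z$, is constant or strictly monotone in $j$.
Having a constant difference is an equivalence relation on $Z$, and by Lemma~\ref{lem:three} it has at most two classes.
Let $p$ and $q$ represent them, with $p=q$ if there is only one.
The sequence $\delta_j=\dist(s_j,p)-\dist(s_j,q)$ is monotone.
For every vertex $u$, there are integers $a_u,b_u$ such that
\[
 \dist^Z(s_j,u)=\dist(s_j,q)+\min(\delta_j+a_u,\,b_u)\qquad\text{for all }j.
\]
The function $\delta\mapsto\min(\delta+a_u,b_u)-\min(\delta+a_v,b_v)$ is monotone.
For $(u,v)=(u_2,v_2)$ it vanishes at $\delta_1$ and $\delta_3$, and hence at $\delta_2$.
This contradicts the definition of a $Z$-diagonal.

Now take an inclusion-minimal $T\subseteq S$ with the stated property.
For each member of $T$, there is a pair that it distinguishes with respect to $\dist^Z$ and no other member does.
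So $T$ gives a $Z$-diagonal of length $|T|$.
\end{proof}

\subsection{Pairs across a separator}

We first show that a diagonal cannot run along a corridor.
A \emph{window} is a union of consecutive rooms.

\begin{lemma}\label{lem:windows}
Let $W_1,\dots,W_{10}$ be windows of a corridor, in this order.
Suppose that there are at least $2t(t+3)+6t$ rooms before the first, after the last, and between any two.
Then there is no diagonal of length ten with $s_i,u_i\in W_i$ and $v_i\in K_0$ for all $i$.
\end{lemma}

\begin{proof}
Place two doors in each of the eleven gaps, with at least $2t$ rooms before, between, and after them.
By (C1), distinct doors are at distance greater than $2t$.
Also by (C1), a path between two windows, or from a window to $K_0$, projects to a walk on the cycle of indices.
It thus passes, in order, through all doors on one of the two arcs between its ends.
Here passing through a door means having a subpath inside the door that meets all its rooms.
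By Lemma~\ref{lem:door}, if two shortest paths pass through the same door, then these subpaths are at distance at most $t$.

Call a shortest path between two windows \emph{direct} if it follows the arc avoiding $K_0$.
We claim that all shortest paths between distinct windows among $W_1,\dots,W_5$ are direct, or that this holds among $W_6,\dots,W_{10}$.
Otherwise take a door $D_1$ before $W_1$, a door $D_2$ between $W_5$ and $W_6$, and a door $D_3$ after $W_{10}$.
One shortest path visits $D_1,D_3,D_2$ in this order, and another visits $D_2,D_1,D_3$.
Choose $x_i\in D_i$ on the first and $y_i\in D_i$ on the second, in these orders, with $\dist(x_i,y_i)\le t$.
Then
\begin{align*}
 \dist(x_1,x_2)&>2t+\dist(x_3,x_2)\ge\dist(y_2,y_3),\\
 \dist(y_2,y_3)&>\dist(y_2,y_1)+2t\ge\dist(x_1,x_2),
\end{align*}
a contradiction.
By symmetry, assume that the claim holds for $W_1,\dots,W_5$.

Suppose that the diagonal exists, and put $u=u_3$ and $v=v_3$.
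Let $s,s'\in\{s_1,s_2,s_4,s_5\}$ and $x,x'\in\{u,v\}$.
A shortest path from $s$ to $x$ and one from $s'$ to $x'$ cannot pass through two doors in opposite orders.
If they did, we could follow each up to its first door and then switch to the other.
The two switches cost at most $2t$, and both sections between the doors are omitted.
This gives
\[
 \dist(s,x')+\dist(s',x)<\dist(s,x)+\dist(s',x').
\]
But the two sides are equal, since neither $s$ nor $s'$ distinguishes $u$ and $v$.

A shortest path from $s_1$ to $u$ is direct, so it passes the two doors between $W_1$ and $W_2$ in increasing order.
Hence a shortest path from $s_2$ to $v$ must follow the increasing arc to $K_0$.
Symmetrically, using $s_5$, a shortest path from $s_4$ to $v$ follows the decreasing arc.
These two paths pass the doors between $W_2$ and $W_3$ in opposite orders, a contradiction.
\end{proof}

\begin{lemma}\label{lem:key}
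Let $N(A)\subseteq X\subseteq V\setminus A$ with $1\le|X|\le k$, and let $S\subseteq A\cup X$ resolve $A$.
Consider a diagonal with all $s_i\in A\cup X$ such that $S$ distinguishes none of its pairs $u_i,v_i$.
Then its length is bounded.
\end{lemma}

\begin{proof}
For $s\in A\cup X$, $v\notin A$, and every $Z\supseteq X$, we have
\begin{equation}\label{eq:through}
 \dist(s,v)=\dist^Z(s,v).
\end{equation}
No pair of the diagonal lies in $A$, so we may assume that $v_i\notin A$ for all $i$.
The triples with $u_i\notin A$ form an $X$-diagonal.
The triples with $u_i$ equal to a fixed vertex $u$ form an $(X\cup\{u\})$-diagonal.
By Lemma~\ref{lem:diagonal}, a long diagonal therefore has a long subsequence in which the $u_i$ are distinct vertices of $A$.
Apply Lemma~\ref{lem:structure} to these vertices and $X$, with large $m$.

\emph{Case (a).}
Let $T$ be an $X$-representative of $S$.
For $i\ne j$, the set $S$ distinguishes $u_i$ from $u_j$, and hence $v_i$ from $v_j$.
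By \eqref{eq:through}, $T$ distinguishes $v_i$ from $v_j$, and hence $u_i$ from $u_j$.
But a ball of radius $t$ has at most $(2t+1)^{|T|}$ distance vectors to $T$, which is fewer than $m$.

\emph{Case (b).}
Let $C_i\subseteq A$ be the components, with $u_i\in C_i$, and let $T$ be a $Z$-representative of $S$.
Discard the components that meet $T$.
For each remaining $i$ and each $s\in T$,
\[
 \dist^Z(s,u_i)=\dist(s,u_i)=\dist(s,v_i)=\dist^Z(s,v_i).
\]
The two outer terms are then equal for all $s\in S$.
By \eqref{eq:through}, it follows that $\dist^Z(s,u_i)=\dist(s,u_i)$ for all $s\in S$.
In other words, every landmark has a shortest path to $u_i$ that meets $Z$.

For a landmark in $C_i$, this path leaves $C_i$ by one of its two edges to $Z$ and returns by the other.
The end in $C_i$ of the return edge is strictly closer to $u_i$ than the end in $C_i$ of the exit edge.
So all landmarks in $C_i$ return at the same vertex $c_i$.
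If $C_i$ has no landmark, let $c_i$ be any vertex of $C_i$ with a neighbor in $Z$.
In both cases, $\dist(s,c_i)=\dist^Z(s,c_i)$ for all $s\in S$.

Vertices adjacent to $Z$ have at most $|Z|\,3^{|Z|}$ distance vectors to $Z$.
So two of the $c_i$ have the same vector, and $S$ does not distinguish them.
This contradicts the assumption that $S$ resolves $A$.

\emph{Case (c).}
The rooms lie in $A$, so all $v_i$ lie in $K_0$.
Renumber the triples so that $u_j\in K_j$.
Let $W=K_a\cup\dots\cup K_b$ be a window of $\rho(k+2t+2)+1$ rooms, with $1<a$ and $b<m$.
Let $Y$ consist of $X$, the vertices of $K_{a-1}$ with a neighbor in $K_a$, and the vertices of $K_b$ with a neighbor in $K_{b+1}$.
Then $|Y|\le k+2t+2$, and every path entering $W$ meets $Y$.
If $s_a,\dots,s_b$ were all outside $W$, the triples $a,\dots,b$ would form a $Y$-diagonal that is too long.
So every such window contains both $s_j$ and $u_j$ for some $j$.
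Ten of these windows, far enough apart, contradict Lemma~\ref{lem:windows}.
\end{proof}

For a set $S$, let $\mathcal U(S)$ be the set of pairs of distinct vertices of $G$ that $S$ does not distinguish.

\begin{lemma}\label{lem:count}
Let $A$ and $X$ be as in Lemma~\ref{lem:key}.
As $S$ ranges over the subsets of $A\cup X$ that resolve $A$, the set $\mathcal U(S)$ takes at most $(n^2+1)^d$ values, where $d$ is bounded.
\end{lemma}

\begin{proof}
Suppose that these sets shatter a set of pairs.
Then one admissible $S$ distinguishes none of the pairs.
Moreover, for each pair, some admissible set distinguishes it and none of the others, and hence so does some vertex of $A\cup X$.
These vertices and the pairs form a diagonal as in Lemma~\ref{lem:key}.
The number of pairs is therefore bounded, and the Sauer--Shelah lemma applies.
\end{proof}

\subsection{Putting the algorithm together}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
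Say that a family $\mathcal R$ of subsets of $A$ is \emph{sufficient} for $A$ if the following holds.
Whenever $S\subseteq A$ and $S'\subseteq V\setminus A$ have a resolving union, some $R\in\mathcal R$ is no heavier than $S$ and $R\cup S'$ is resolving.
We compute a sufficient family for each set of a hierarchy, from the leaves up.
A singleton gets both of its subsets.
If $A$ has children $A_1$ and $A_2$, we form all unions of a member of the first family with a member of the second.
These unions are sufficient for $A$, since we can replace the two parts of a solution one after the other.
At the root, we return a lightest union that is resolving.

At any other set $A$, we prune the unions as follows.
For each $T\subseteq V\setminus A$ with $|T|\le\rho(t+1)$, consider the unions $R$ such that $R\cup T$ resolves $A$.
Among those with the same value of $\mathcal U(R\cup T)$, keep a lightest one.
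By Lemma~\ref{lem:count} with $X=N(A)\cup T$, the number of sets kept is polynomial, with a bounded exponent.

The pruned family is still sufficient.
Let $R$ be one of the unions, and let $R\cup S'$ be resolving with $S'\subseteq V\setminus A$.
Take an $N(A)$-representative $T$ of $S'$.
Every path from $S'$ to $A$ meets $N(A)$, so $T$ distinguishes the same pairs of $A$ as $S'$ does.
Hence $R\cup T$ resolves $A$.
We have therefore kept a set $R^*$, no heavier than $R$, with $\mathcal U(R^*\cup T)=\mathcal U(R\cup T)$.
Since $T\subseteq S'$,
\[
 \mathcal U(R^*\cup S')=\mathcal U(R^*\cup T)\cap\mathcal U(S')=\mathcal U(R\cup S')=\varnothing .
\]
The hierarchy has $2n-1$ sets, and each step takes polynomial time with a bounded exponent.
\end{proof}

\section{Structural properties of the classes}

It remains to check that the classes in the positive statements are tame.
In this section, \emph{bounded} and \emph{large} refer to the fixed class and the constant $c$, and bounded quantities do not depend on $t$.

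Let $\varphi$ be a $c$-quasi-isometry from $G$ to $H$.
For each edge of $G$, fix a shortest path in $H$ between the images of its ends.
It has length at most $2c$.
The \emph{trace} of a path $R$ of $G$ is the union of $\varphi(R)$ and the paths fixed for its edges.
The trace is connected and lies within distance $2c$ of $\varphi(R)$.
For $y\in V(H)$, let $B(y)$ be the set of vertices of $G$ whose images are within distance $2c$ of $y$.
Its diameter in $G$ is at most $5c^2$.

The first lemma is an instance of the transfer of fat minors under quasi-isometries~\cite{GP}.

\begin{lemma}\label{lem:transfer}
If $H$ contains no subdivision of $L_k$, then $G$ has no $t$-fat ladder for large $t$.
\end{lemma}

\begin{proof}
Take a $t$-fat ladder with shortest paths $P$ and $Q$.
In the trace of $P$, choose a path $P'$ joining the images of the ends of $P$.
Assign to each $y\in P'$ a vertex of $P\cap B(y)$, with ends assigned to ends.
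Consecutive vertices of $P'$ get vertices at bounded distance in $G$.
This distance is also bounded along $P$, because $P$ is a shortest path.
So all of $\varphi(P)$ is within bounded distance of $P'$.
Define $Q'$ in the same way.

Extend the traces of the $t$ connecting paths to $P'$ and $Q'$ by paths of bounded length.
For large $t$, the resulting sets are pairwise disjoint, and $\dist_H(P',Q')\ge k$.
Each set contains a $P'$--$Q'$ path that is internally disjoint from both.
By the Erd\H{o}s--Szekeres theorem, $k$ of these paths have their ends in the same order, or in opposite orders, on $P'$ and $Q'$.
This gives a subdivision of $L_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(i)]
For some $k$, no graph in $\cC$ contains a subdivision of $L_k$.
Let $G\in\cC_c$ be $c$-quasi-isometric to $H\in\cC$.
Take a tree decomposition of $H$ of bounded width, and replace each bag $\beta$ by $\bigcup_{y\in\beta}B(y)$.
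A vertex $v$ of $G$ then occurs exactly where the old bags meet the ball of radius $2c$ around $\varphi(v)$, and these nodes form a subtree.
An edge $uv$ is covered wherever $\varphi(u)$ occurred.
Since $G$ has bounded degree, the new bags have bounded size.
So $G$ has bounded treewidth.

Lemma~\ref{lem:transfer} excludes fat ladders.
Three vertices are incident with at most $3c$ edges, so they have at most $c$ disjoint heavy tails.
Thus all graphs in $\cC_c$ are $t$-tame for a fixed $t$, and Theorem~\ref{thm:tame} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treewidth}]
For (ii), take the graphs of treewidth three constructed in~\cite[Theorem~1.1]{COS}.
They consist of ladders with markers, attached to a common edge through entrance gadgets of constant size.
Contract the common edge together with its leaves, all entrance gadgets, and all first rungs.
Contract each further rung together with its marker.
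The contracted sets have bounded diameter, and the result is a spider.

For (i), no graph in $\cC$ has an $S_k$ minor, for some $k$.
Let $G\in\cC'_c$ be $c$-quasi-isometric to $H\in\cC$.
Since $L_{k+1}$ has an $S_k$ minor, Lemma~\ref{lem:transfer} excludes fat ladders in $G$.
It remains to exclude $t$ disjoint heavy tails of a set of at most three vertices, for large $t$.
They would give a vertex $z$ and at least $t/3$ disjoint paths, each starting at a neighbor of $z$ and ending at distance greater than $t$ from $z$.

For $r\ge2c$, consider the annulus of $H$ formed by the vertices at distances $r+1,\dots,r+k$ from $\varphi(z)$.
It is not crossed by $k$ disjoint paths, as these would give an $S_k$ minor after contracting the ball of radius $r$.
By Menger's theorem, a set $Y_r$ of fewer than $k$ vertices of the annulus meets every path crossing it.
If $t$ is large in terms of $r$, the trace of each of our paths meets $Y_r$.
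The path itself then meets $B(y)$ for some $y\in Y_r$.
Each nonempty set $B(y)$ lies in a ball of radius $5c^2$ in $G$, whose image is within bounded distance of $y$.

Fix $c+2$ values of $r$, far enough apart that the balls for different values are disjoint.
For large $t$, the pigeonhole principle gives $c+2$ of our paths and $c+2$ disjoint balls such that every path meets every ball.
The unions of one path and one ball are connected and pairwise intersecting.
So every tree decomposition of $G$ has a bag that meets all of them.
But a bag of size at most $c+1$ misses one of the paths and one of the balls.
This contradicts the bound on the treewidth.
Hence $\cC'_c$ is $t$-tame for a fixed $t$, and Theorem~\ref{thm:tame} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The hardness is Theorem~\ref{thm:ladders}.
Suppose that some subdivided ladder is not in $\cC$.
Then for some $k$, no graph in $\cC$ contains a subdivision of $L_k$.
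Hence the treewidth is bounded, and Lemma~\ref{lem:transfer} with $H=G$ excludes fat ladders.
If $\cC$ has bounded degree, then the number of disjoint heavy tails of three vertices is bounded, and Theorem~\ref{thm:tame} applies.

Let $\cC$ be closed under immersion.
Suppose that a set of at most three vertices in some $G\in\cC$ has a large number of disjoint heavy tails.
Choose three edges from each tail to this set.
For many tails, these edges end in the same vertices $z_1,z_2,z_3$, which need not be distinct.
In each of these tails, take a tree joining the inner ends of the three edges, and let its \emph{center} be their median in the tree.
The center has three edge-disjoint paths to $z_1,z_2,z_3$, using only the tail and the three edges.

Map the vertices of $L_k$ to the centers of distinct tails.
Assign the at most three edges at each vertex to distinct paths from its center.
If the two paths assigned to an edge end in different vertices $z_i$ and $z_j$, join these through a further unused tail.
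This immerses $L_k$ in $G$, so $L_k\in\cC$, a contradiction.
Thus the connected graphs in $\cC$ are $t$-tame for a fixed $t$, and Theorem~\ref{thm:tame} completes the proof.
\end{proof}

\end{document}
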